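\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem*{assumption}{Assumption}
\newtheorem*{corollary}{Corollary}

\title{One change of variables turns matching with linear transfers into a hide-and-seek game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Galichon and Jacquet proved that the stable outcomes of a matching problem with linearly transferable utility (LTU) are in bijection with the Nash equilibria of a nonzero-sum hide-and-seek game.
We prove this by a single invertible substitution.
Once the two players' payoffs are counted among the unknowns, the stability conditions and the equilibrium conditions are the same system, line by line.
The argument also covers many-to-one matching.
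We add a short proof of their characterization of transferable utility by exchangeability.
\end{abstract}

\section{Introduction}

The link between matching and hide-and-seek goes back to \citet{vN}, who encoded the optimal assignment problem in a zero-sum game.
Through the work of \citet{SS}, that game also describes the stable outcomes of a market with transferable utility (TU).
\citet{GJ}, henceforth GJ, extended the link to linearly transferable utility (LTU), where each pair exchanges utility at its own rate.
The game is then no longer zero-sum, but explicit formulas still put its Nash equilibria in bijection with the stable outcomes.

In this note we give a simpler proof of their theorem.
The original proof is elementary and has three parts.\footnote{Theorem numbers and comparisons refer to the arXiv version of GJ dated April 2024.}
It first bounds each player's payoff from an arbitrary mixed deviation, to show that stable outcomes give equilibria.
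It then starts again from an equilibrium and derives the six stability conditions.
Last, it uses the payoffs computed along the way to check that the two maps are inverse to each other.

Our main contribution is to replace these three parts by one substitution.
We attach two free positive numbers $L$ and $G$ to a pair of mixed strategies.
The resulting quadruples are coordinates for outcomes, \emph{whether stable or not}, so invertibility is settled before stability is considered.
In these coordinates, stability reads: the strategies form an equilibrium in which the hider loses $L$ and the seeker gains $G$.
There is then no converse to prove and no composition of maps to check.
The proof relies on no outside result.

A second contribution concerns GJ's other theorem, that exchangeability of solutions singles out TU among LTU problems.
We obtain the required counterexample directly from an invertible linear map, with no case distinction and no ordering of outputs.

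The device behind our substitution is classical.
Dividing a mixed strategy by a payoff underlies the algorithm of \citet{LH}.
The closest form we know is the projective map between best-response polyhedra and polytopes in \citet[section 3]{vS}, which also carries the payoff as a coordinate.
That construction is set up for two maximizers with positive best-response payoffs.
To quote it here, one would have to add a constant to the hider's payoffs, and then undo this shift by a second rescaling to recover utilities.
We avoid the detour by normalizing a loss for one player and a gain for the other.

For zero-sum games, \citet{Flood} simplified von Neumann's analysis, and \citet{ABV} explained his payoffs as a rescaled constraint matrix.
Recently, \citet{AvS} used invertible substitutions to shorten several reductions of linear programming to games.
These works concern games with a single value, and they do not cover LTU.

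Section \ref{sec:model} sets up the matching problem.
Section \ref{sec:game} describes the game and proves the equivalence.
Section \ref{sec:exch} turns to exchangeability.
The appendices contain the many-to-one case and the proof for section \ref{sec:exch}.

\section{Stable matching with linear transfers}
\label{sec:model}

We keep the notation of GJ.
Let $X$ and $Y$ be disjoint, nonempty, finite sets of worker types and job types, with masses $n_x>0$ and $m_y>0$.
A pair $xy$ is described by a weight $\lambda_{xy}\in(0,1)$ and an output $\Phi_{xy}$.
If it forms, its members' utilities satisfy $\lambda_{xy}u_x+(1-\lambda_{xy})v_y=\Phi_{xy}/2$.
Unmatched agents get zero.
An \emph{outcome} is a nonnegative vector $(\mu,u,v)$, in which $\mu_{xy}$ is the mass of pairs $xy$.

\begin{definition}
An outcome is stable if, for all $x\in X$ and $y\in Y$,
\begin{align}
\lambda_{xy}u_x+(1-\lambda_{xy})v_y &\geq \Phi_{xy}/2,
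&&\text{with equality if } \mu_{xy}>0, \label{S1}\\
\textstyle\sum_y\mu_{xy} &\leq n_x,
&&\text{with equality if } u_x>0, \label{S2}\\
\textstyle\sum_x\mu_{xy} &\leq m_y,
&&\text{with equality if } v_y>0. \label{S3}
\end{align}
\end{definition}

These are GJ's six conditions, with each inequality written next to its equality case.
The next section uses the same hypothesis as their theorem.

\begin{assumption}[Positive outputs]
Every $\Phi_{xy}$ is positive.
\end{assumption}

Outputs of arbitrary sign are treated in appendix \ref{apx:many}.

\section{The hide-and-seek game}
\label{sec:game}

The hider picks a cell $xy\in X\times Y$, and the seeker simultaneously picks a row in $X$ or a column in $Y$.
\begin{enumerate}
\item If the seeker picked row $x$, the hider loses $\alpha_{xy}>0$ and the seeker gains $\beta_{xy}>0$.
\item If the seeker picked column $y$, the hider loses $\gamma_{xy}>0$ and the seeker gains $\kappa_{xy}>0$.
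\item In all other cases the hider is not found, and both payoffs are zero.
\end{enumerate}
Let $\mathcal S_1$ and $\mathcal S_2$ be the sets of probability vectors on $X\times Y$ and on $X\cup Y$.
For $p\in\mathcal S_1$ and $q\in\mathcal S_2$, write $\ell(p,q)$ for the hider's expected loss and $\pi(p,q)$ for the seeker's expected gain.
The pair $(p,q)$ is a Nash equilibrium if $p$ minimizes $\ell(\cdot,q)$ and $q$ maximizes $\pi(p,\cdot)$.

\begin{theorem}[GJ, theorem 1]
\label{thm:main}
Consider the game with payoffs
\begin{equation*}
\alpha_{xy}=\frac{\lambda_{xy}}{n_x\Phi_{xy}},\quad
\beta_{xy}=\frac{1}{2n_x\Phi_{xy}},\quad
\gamma_{xy}=\frac{1-\lambda_{xy}}{m_y\Phi_{xy}},\quad
\kappa_{xy}=\frac{1}{2m_y\Phi_{xy}}.
\end{equation*}
The formulas
\begin{equation}
p_{xy}=\frac{\Phi_{xy}\mu_{xy}}{\Phi^\top\mu},\quad
q_x=\frac{n_xu_x}{n^\top u+m^\top v},\quad
q_y=\frac{m_yv_y}{n^\top u+m^\top v}
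\label{eq:forward}
\end{equation}
define a bijection from the stable outcomes onto the Nash equilibria of this game. Its inverse is
\begin{equation}
\mu_{xy}=\frac{p_{xy}}{2\Phi_{xy}\,\pi(p,q)},\quad
u_x=\frac{q_x}{2n_x\,\ell(p,q)},\quad
v_y=\frac{q_y}{2m_y\,\ell(p,q)}.
\label{eq:backward}
\end{equation}
\end{theorem}

\begin{proof}
A nonzero nonnegative vector is, in exactly one way, a probability vector divided by a positive number.
Hence
\begin{equation}
\mu_{xy}=\frac{p_{xy}}{2\Phi_{xy}G},\qquad
u_x=\frac{q_x}{2n_xL},\qquad
v_y=\frac{q_y}{2m_yL}
\label{eq:coord}
\end{equation}
is a bijection from the quadruples $(p,q,L,G)\in\mathcal S_1\times\mathcal S_2\times(0,\infty)^2$ onto the outcomes with $\mu\neq0$ and $(u,v)\neq0$, and $(p,q)$ is recovered by \eqref{eq:forward}.
No stable outcome is left out, since \eqref{S1} forces some utility to be positive, and then \eqref{S2} or \eqref{S3} forces $\mu\neq0$.

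Substitute \eqref{eq:coord} into \eqref{S1}, \eqref{S2} and \eqref{S3}, and multiply them by the positive numbers $2L/\Phi_{xy}$, $G/n_x$ and $G/m_y$ respectively. They become
\begin{align}
\alpha_{xy}q_x+\gamma_{xy}q_y &\geq L,
&&\text{with equality if } p_{xy}>0, \tag{1$'$}\label{N1}\\
\textstyle\sum_y\beta_{xy}p_{xy} &\leq G,
&&\text{with equality if } q_x>0, \tag{2$'$}\label{N2}\\
\textstyle\sum_x\kappa_{xy}p_{xy} &\leq G,
&&\text{with equality if } q_y>0. \tag{3$'$}\label{N3}
\end{align}
The left side of \eqref{N1} is the loss from hiding in $xy$ against $q$.
So \eqref{N1} says that $L$ is the least of these losses and that $p$ uses only cells attaining it.
Since $\ell(p,q)$ is the $p$-average of these losses, this holds if and only if $p$ is a best response to $q$ and $L=\ell(p,q)$.
In the same way, the left sides of \eqref{N2}--\eqref{N3} are the gains from searching each row and column, so these conditions hold if and only if $q$ is a best response to $p$ and $G=\pi(p,q)$.
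Therefore
\begin{equation*}
\text{\eqref{eq:coord} is stable}
\iff
(p,q)\text{ is an equilibrium},\ \ L=\ell(p,q),\ \ G=\pi(p,q).
\end{equation*}

Each equilibrium appears in exactly one such quadruple, because its two payoffs are positive.
Indeed, searching uniformly at random yields a positive gain against any $p$, so in equilibrium the hider is found with positive probability.
For that quadruple, \eqref{eq:coord} is \eqref{eq:backward}.
\end{proof}

The two positivity checks, which close the first and last paragraphs, also occur in GJ's proof.
The passage from \eqref{S1}--\eqref{S3} to \eqref{N1}--\eqref{N3} replaces all of its other computations.

\paragraph{\textnormal{\itshape Example.}}
Take GJ's market with two types on each side, unit masses, and constraints
\begin{equation*}
u_1+2v_1=1,\qquad 2u_1+v_2=1,\qquad u_2+v_1=1,\qquad u_2+v_2=1,
\end{equation*}
so that $\Phi_{11}=\Phi_{12}=2/3$ and $\Phi_{21}=\Phi_{22}=1$.
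The matching $\mu_{11}=\mu_{22}=1$ has coordinates $p_{11}=2/5$, $p_{22}=3/5$ and $G=3/10$.
It is stable with $u=(1,1)$ and $v=(0,0)$, for which $L=1/4$.
It is also stable with $u=(1/3,2/3)$ and $v=(1/3,1/3)$, for which $L=3/10$.
Unlike the value of a zero-sum game, the scale $L$ thus cannot be fixed in advance, which is why we carry it as an unknown.

\medskip
Every finite game has an equilibrium in mixed strategies \citep{Nash}.
As GJ observe, theorem \ref{thm:main} and its extension in appendix \ref{apx:many} therefore give existence.

\begin{corollary}
Each of the LTU problems of section \ref{sec:model} and appendix \ref{apx:many} admits a stable outcome.
\end{corollary}

\section{LTU and exchangeability}
\label{sec:exch}

Any optimal solution of a linear program can be paired with any optimal solution of its dual.
GJ use this property to separate TU from the rest of LTU.

In this section outputs may have any sign, and types have real reservation utilities $\underline u_x$ and $\underline v_y$.
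Outcomes must satisfy $\mu\geq0$, $u\geq\underline u$ and $v\geq\underline v$.
Equality is required in \eqref{S2} when $u_x>\underline u_x$, and in \eqref{S3} when $v_y>\underline v_y$.
A \emph{subproblem} retains some of the types, with the same $\lambda_{xy}$ and $\Phi_{xy}$, and gives them arbitrary positive masses and arbitrary reservation utilities.

\begin{definition}
An LTU problem has the TU property if, for some positive numbers $a_x$ and $b_y$, the constraint of each pair can be put in the form $a_xu_x+b_yv_y=\tilde\Phi_{xy}$.
Equivalently, $\lambda_{xy}/(1-\lambda_{xy})=a_x/b_y$ for all $x$ and $y$.
\end{definition}

\begin{definition}
An LTU problem has totally exchangeable solutions if, whenever $(\mu,u,v)$ and $(\mu',u',v')$ are stable in the same subproblem, so is $(\mu',u,v)$.
\end{definition}

\begin{theorem}[GJ, theorem 2]
\label{thm:exch}
For LTU problems, the TU property and total exchangeability of solutions are equivalent.
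\end{theorem}

We prove this in appendix \ref{apx:exch}.
The idea is that, without the TU property, some $2\times2$ submarket lets us prescribe the four slacks in \eqref{S1} freely.
One choice of utilities then supports both perfect matchings, while another supports only one.

\appendix
\section*{Appendix}

\section{The many-to-one case}
\label{apx:many}

Let $X$ now be the finite set of all types, with masses $n_x>0$.
An \emph{arrangement} is a list of $N$ positions, each vacant or filled by some type.
The set $A$ of permitted arrangements omits the entirely vacant one, and contains for each type an arrangement whose only member has that type.
Each $a\in A$ has an output $\Phi_a$, and puts positive weights summing to one on its filled positions.
Let $M_{x,a}$ be the number of positions that type $x$ fills in $a$, and $\Lambda_{x,a}$ their total weight.

A pair $(\mu,u)\in\mathbf R_+^A\times\mathbf R^X$ is stable if, for all $a\in A$ and $x\in X$,
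\begin{align}
\textstyle\sum_x\Lambda_{x,a}u_x &\geq\Phi_a, \qquad\text{with equality if }\mu_a>0, \label{A1}\\
\textstyle\sum_aM_{x,a}\mu_a &= n_x. \label{A2}
\end{align}
Adding one constant to all outputs and all utilities preserves these conditions, so we may take every $\Phi_a$ positive.
This covers the model of section \ref{sec:model} with outputs of any sign.
Before the shift, give the pair $xy$ the output $\Phi_{xy}/2$ and give singles the output $0$; the masses of singles are then the slacks in \eqref{S2}--\eqref{S3}.

In the associated game the hider picks $a\in A$ and the seeker picks $x\in X$.
The hider loses $\alpha_{x,a}=\Lambda_{x,a}/(n_x\Phi_a)$ and the seeker gains $\beta_{x,a}=M_{x,a}/(n_x\Phi_a)$.
Both are positive if $x$ occurs in $a$, and both are zero otherwise.

\begin{theorem}[GJ, theorem 3]
The formulas $p_a=\Phi_a\mu_a/\Phi^\top\mu$ and $q_x=n_xu_x/n^\top u$ define a bijection from the stable outcomes onto the Nash equilibria of this game.
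Its inverse is $\mu_a=p_a/(\Phi_a\,\pi(p,q))$ and $u_x=q_x/(n_x\,\ell(p,q))$.
\end{theorem}

\begin{proof}
Applied to singles, \eqref{A1} makes every $u_x$ positive.
We may therefore replace \eqref{A2} by
\begin{equation}
\textstyle\sum_aM_{x,a}\mu_a\leq n_x,\qquad\text{with equality if }u_x>0. \label{A3}
\end{equation}
A stable outcome also has $\mu\neq0$.
It thus has unique coordinates $\mu_a=p_a/(\Phi_aG)$ and $u_x=q_x/(n_xL)$, where $p,q$ are probability vectors and $L,G>0$.
For any such quadruple, multiplying \eqref{A1} by $L/\Phi_a$ and \eqref{A3} by $G/n_x$ turns them into
\begin{align*}
\textstyle\sum_x\alpha_{x,a}q_x &\geq L, &&\text{with equality if }p_a>0,\\
\textstyle\sum_a\beta_{x,a}p_a &\leq G, &&\text{with equality if }q_x>0.
\end{align*}
As in theorem \ref{thm:main}, this says exactly that $(p,q)$ is an equilibrium with loss $L$ and gain $G$.
Every arrangement has a member, so uniform search yields a positive gain.
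Hence both payoffs are positive at every equilibrium, and each equilibrium arises from exactly one quadruple.
\end{proof}

\section{Proof of theorem \ref{thm:exch}}
\label{apx:exch}

The first half of the proof is the usual complementary slackness argument.
The ratio criterion and the $4\times4$ linear system in the second half both appear in GJ, who solve the system for reservation utilities that put the outputs in a prescribed order.
We solve it for the stable utilities themselves.

\begin{proof}
Assume the TU property, which passes to subproblems.
In a given subproblem, take $a_x(u_x-\underline u_x)$ and $b_y(v_y-\underline v_y)$ as the new utilities.
Reservation utilities become zero, and the inequality in \eqref{S1} becomes $u_x+v_y\geq S_{xy}$ for some numbers $S_{xy}$.
Define $D(\mu,u,v)=n^\top u+m^\top v-S^\top\mu$, so that
\begin{equation*}
D=\sum_{xy}\mu_{xy}(u_x+v_y-S_{xy})
+\sum_xu_x\Big(n_x-\sum_y\mu_{xy}\Big)
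+\sum_yv_y\Big(m_y-\sum_x\mu_{xy}\Big).
\end{equation*}
On outcomes satisfying the inequalities in \eqref{S1}--\eqref{S3}, we have $D\geq0$, with equality exactly at the stable ones.
If $(\mu,u,v)$ and $(\mu',u',v')$ are stable, then both exchanged outcomes satisfy those inequalities, and
\begin{equation*}
D(\mu',u,v)+D(\mu,u',v')=D(\mu,u,v)+D(\mu',u',v')=0.
\end{equation*}
So both exchanged outcomes are stable.

Now assume that the TU property fails.
Put $\omega_{xy}=\lambda_{xy}/(1-\lambda_{xy})$, and divide the inequality in \eqref{S1} by $1-\lambda_{xy}$ to write it as $\omega_{xy}u_x+v_y\geq c_{xy}$.
Label one type on each side as $1$.
The choice $a_x=\omega_{x1}$, $b_y=\omega_{11}/\omega_{1y}$ gives $\omega_{xy}=a_x/b_y$ whenever $x=1$ or $y=1$, so this identity must fail at some other pair, which we label $22$.
That is, $\omega_{11}\omega_{22}\neq\omega_{12}\omega_{21}$.

The linear map $(u_1,u_2,v_1,v_2)\mapsto(\omega_{xy}u_x+v_y)_{x,y\in\{1,2\}}$ is then invertible.
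Indeed, a vector in its kernel satisfies $\omega_{1y}u_1=\omega_{2y}u_2$ for $y=1,2$, which forces $u=0$ and then $v=0$.
We can therefore choose $(u',v')$ so that all four slacks $\omega_{xy}u'_x+v'_y-c_{xy}$ vanish, and $(u,v)$ so that the slacks are $0$ at the pairs $11$ and $22$, and $1$ at the pairs $12$ and $21$.

Consider the subproblem on these four types, with unit masses and with reservation utilities below all eight chosen utilities.
Let $\mu$ form the pairs $11$ and $22$, and let $\mu'$ form the pairs $12$ and $21$, each with unit mass.
Both matchings satisfy \eqref{S2}--\eqref{S3} with equality, so $(\mu,u,v)$ and $(\mu',u',v')$ are stable.
But $(\mu',u,v)$ is not stable, since it forms the pair $12$, whose slack is $1$.
\end{proof}

\end{document}
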